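# Nodal polynomial elements on simplices with a degree-uniform low-order equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every dimension $d$, every $\varepsilon>0$ and every degree $p$, we construct an $H^1$-conforming Lagrange element on the $d$-simplex whose shape functions form a space between $\mathbb P_p$ and $\mathbb P_{\lfloor(1+\varepsilon)p\rfloor}$. Its mass matrix is spectrally equivalent to a diagonal matrix. Its stiffness matrix is spectrally equivalent to a finite difference Laplacian with bounded stencils on the same nodes. The constants depend only on $d$ and $\varepsilon$, and the corresponding equivalences hold in $L^q$ and $W^{1,q}$ for all $1\le q\le\infty$. The low-order preconditioning property of Gauss–Lobatto elements is therefore available for polynomial elements on triangles and tetrahedra, with an arbitrarily small relative increase in the number of unknowns.

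## 1. Introduction

This work concerns high-order nodal discretizations, on simplicial meshes of a polytope $\Omega\subset\mathbb R^d$, of the problem
$$
\gamma u-\nabla\cdot(\alpha\nabla u)=g\quad\text{in }\Omega, \tag{1.1}
$$
where $\gamma\ge0$, $\alpha>0$, and the boundary conditions are of Dirichlet or Neumann type.

On quadrilaterals and hexahedra, the matrix of (1.1) in the Gauss–Lobatto basis is spectrally equivalent to a sparse low-order matrix on the same nodes, uniformly in the degree. This principle was introduced by Orszag [1] with finite differences and by Deville and Mund [2] with finite elements. It was analysed in [3,4] and underlies many current solvers; see [5].

On simplices, low-order preconditioners for nodal polynomial elements have been studied numerically in [6,7,8], but the tensor-product theory does not carry over. Degree-independent Schwarz preconditioners are available [10], although they require local high-order solves. One can also split each simplex into $d+1$ deformed cubes, which asymptotically multiplies the number of unknowns by $(d+1)!$.

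The closest earlier result is due to Pazner [9], who proves a degree-independent low-order equivalence on triangles for spaces defined through the Duffy transformation. A space obtained by collapsing $\mathbb Q_p$ in this way contains rational functions and has about $d!$ times as many unknowns as $\mathbb P_p$. The question left open is whether the equivalence can hold for a polynomial element of essentially the size of $\mathbb P_p$, in particular on tetrahedra. We show that it can.

To state the estimates, let $T$ be the reference simplex, with barycentric coordinates $\lambda_0,\dots,\lambda_d$, and put
$$
\rho(x,z)=\big|\sqrt{\lambda(x)}-\sqrt{\lambda(z)}\big|,\qquad w(x)=p^{-d}\prod_{i=0}^d\Big(p^{-1}+\sqrt{\lambda_i(x)}\Big),
$$
where the square root is taken componentwise. For distinct nodes $a,b$ of a set $X\subset T$, write $a\sim b$ if $\rho(a,b)\le R/p$, with $R$ independent of $p$. We seek an element whose shape functions satisfy
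$$
\|u\|_{L^q(T)}\simeq\Big(\sum_{a\in X}w(a)|u(a)|^q\Big)^{1/q}, \tag{1.2}
$$
$$
\|\nabla u\|_{L^q(T)}\simeq\Big(\sum_{a\in X}\sum_{b\sim a}w(a)\frac{|u(a)-u(b)|^q}{|a-b|^q}\Big)^{1/q}, \tag{1.3}
$$
with the usual maxima when $q=\infty$. Our contributions are the following.

a) In every dimension there is a conforming nodal element $(X,U)$ with $\mathbb P_p\subset U\subset\mathbb P_{\lfloor(1+\varepsilon)p\rfloor}$ that satisfies (1.2) and (1.3), uniformly in $p$ and $q$. It has at most $(1+\varepsilon)^d\dim\mathbb P_p$ nodes. To our knowledge, this is new already for triangles.

b) On shape-regular meshes, the matrix of (1.1) is uniformly equivalent to the sum of a diagonal matrix and a graph Laplacian of bounded degree.

c) Nodal interpolation is quasi-optimal in $L^\infty$ and $W^{1,\infty}$, without logarithmic factors.

d) A Lipschitz nonlinear term can be evaluated node by node, with stability and error constants independent of $p$.

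The proof uses two known devices. One is to multiply the Lagrange polynomials of Fekete points by a localized polynomial of small degree, as done on spheres by Marzo and Ortega-Cerdà [11]; see [12] for interpolation with enlarged degree on an interval. The other is the transfinite interpolation of Gordon and Hall [13].

The main difficulty is (1.3). Near a face, polynomials resolve the scale $p^{-2}$ in the normal direction, but only $p^{-1}$ in the tangential ones. We therefore confine the Fekete points to columns standing over the nodes of the faces. We also repeat the face nodes on a sparse family of layers, which lets transfinite interpolation separate the two scales.

Section 2 describes the construction, and Section 3 proves (1.2) and (1.3). The preconditioner is given in Section 4, and semilinear parabolic problems are treated in Section 5. Section 6 contains conclusions and limitations.

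## 2. Construction of the element

Fix $d\ge1$ and $0<\varepsilon\le1$. Set $\eta=\varepsilon/(10d)$ and $\tau=1/p$. Constants hidden in $\lesssim$ and $\simeq$ may depend on $d$ and $\varepsilon$, but never on $p$ or $q$. Until the proof of Theorem 1, we assume that $p$ is sufficiently large.

### 2.1 Coordinates, weights and bands

For a nonempty $F\subset\{0,\dots,d\}$, let $T_F$ be the corresponding face of $T$. Gradients and distances $|a-b|$ in $T_F$ are Euclidean. Through $y=\sqrt\lambda$, we identify functions on $T_F$ with functions on the unit sphere $\mathbb S_F\subset\mathbb R^F$ that are even in each coordinate. Then $\mathbb P_n$ corresponds to the even spherical polynomials of degree at most $2n$.

Choose a smooth even function $\psi$ with $\psi=0$ on $[-\frac12,\frac12]$, $\psi'>0$ on $(\frac12,\infty)$ and $\psi(1)=1$. Radial projection is a diffeomorphism from the rounded cube
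$$
\Big\{\xi\in\mathbb R^F:\ \sum_{i\in F}\psi(\xi_i)=1\Big\}
$$
onto $\mathbb S_F$. This defines coordinates $\xi_i\ge0$ on $T_F$, with $\lambda_i=\xi_i^2/|\xi|^2$. They satisfy
$$
\xi_i\simeq\sqrt{\lambda_i},\qquad |\xi(x)-\xi(z)|\simeq\rho(x,z),\qquad \max_i\xi_i\ge\psi^{-1}\big(\tfrac1{d+1}\big)>\tfrac12 .
$$

Coordinates in $[0,\frac12]$ can be varied without changing the others. For $J\subsetneq F$ and $t\in[0,\frac12]^J$, let $\iota_t:T_{F\setminus J}\to T_F$ append the coordinates $\xi_J=t$, and let $\pi_J$ delete them. Since $\psi(\sqrt{\cdot})$ is smooth, the implicit function theorem shows that $|\xi|^2$ is a smooth function of $\lambda$. Consequently,
$$
x\mapsto\big((\xi_i^2)_{i\in J},\ \pi_Jx\big) \tag{2.1}
$$
is a diffeomorphism of $\{x\in T_F:\xi_i\le\frac12\text{ for }i\in J\}$ onto $[0,\frac14]^J\times T_{F\setminus J}$, up to the boundary.

On $T_F$, put
$$
\langle x,z\rangle=1+\rho(x,z)/\tau,\qquad \sigma(x)=\tau+\min_{i\in F}\xi_i(x).
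$$
We use the following terms.

- A **weight** of order $s$ is a positive function with $W(x)\lesssim\langle x,z\rangle^sW(z)$. It satisfies $\max W\lesssim p^s\min W$, and $\sigma W$ and $W\circ\iota_t$ are again weights. Constants in weighted estimates may depend on $s$ and on the constant in this definition.
- A linear operator $A$ is **local** if $|v|\le W$ implies $|Av|\lesssim W$ for every weight $W$.
- A family of smooth functions on a sphere, indexed by $p$, is **negligible** if it is $O(p^{-N})$ in $C^r$ for all $N$ and $r$.
- A polynomially bounded family has **band** $\beta$ if, for every $\beta'>\beta$, it is the sum of a spherical polynomial of degree at most $2\beta'p$ and a negligible function. For even functions, the polynomial can be taken in $\mathbb P_{\lfloor\beta'p\rfloor}$.

These notions are understood uniformly in auxiliary parameters, such as nodes and normalized data. The gradient on $T_F$ of an even function is bounded by a constant times its $C^2$ norm on $\mathbb S_F$. Thus, if the data are bounded by a weight, negligible remainders can be absorbed in the weighted estimates below.

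**Lemma 1.** *Bands add under multiplication. Moreover:*

*(a) Let $\theta$ be a fixed smooth function on a sphere. Let $\Phi$ be a smooth map from a neighbourhood of its support into another sphere, with $\|D\Phi\|\le a$ and $a\ge1$. If $g$ has band $\beta$, then $\theta\,(g\circ\Phi)$ has band $a\beta$, uniformly for $\Phi$ in a bounded subset of $C^\infty$.*

*(b) If $\zeta$ is a fixed smooth real function and $|\nu|\le\nu_0p$, then $e^{i\nu\zeta}$ has band $\frac12\nu_0\|D\zeta\|_\infty$.*

*Proof.* The assertion on products follows from the definition.

For (a), fix $\beta'>\beta$ and $\beta''>a\beta'$. Up to a negligible term, $g$ is a sum of polynomially bounded spherical harmonics of degrees $m\le2\beta'p$. By Schur orthogonality, a normalized harmonic of degree $m$ is a superposition of the functions $((e+ie')\cdot y)^m$, with $e,e'$ orthonormal, whose total mass is polynomial in $m$. Apply the same representation to the harmonics in which we expand $\theta\,(g\circ\Phi)$. It then suffices to prove
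$$
\int\theta\,A^mB^{m'}=O(m'^{-N})\qquad\text{for }m'\ge2\beta''p\text{ and all }N,
$$
where $A=(e+ie')\cdot\Phi(y)$ and $B=(\tilde e+i\tilde e')\cdot y$.

We have $|A|,|B|\le1$, $|D\arg B|=1/|B|\ge1$ and $|D\arg A|\le a/|A|$. Choose $c<1$ with $a\beta'/c<\beta''$. A smooth cutoff restricts the integral to $|B|\ge c$, with an error exponentially small in $m'$.

If $m\le\sqrt{m'}$, treat $A^m$ as an amplitude. Each integration by parts against $B^{m'}$ then gains a factor $m'^{-1/2}$.

If $m>\sqrt{m'}$, restrict also to $|A|\ge c$, with an error exponentially small in $\sqrt{m'}$. The phase $m\log A+m'\log B$ has nonpositive real part and derivatives of size $O(m')$. The derivative of its imaginary part has modulus at least $m'-am/c\gtrsim m'$. Repeated integration by parts proves (a).

The same argument with the phase $i\nu\zeta+m'\log B$ proves (b). $\square$

**Lemma 2.** *There is a polynomial $\varphi(x,z)$ on $T_F\times T_F$, of degree at most $\eta p$ in each variable, such that $\varphi(x,x)=1$ and $|\varphi(x,z)|\le C_s\langle x,z\rangle^{-s}$ for every $s$. If $f\in\mathbb P_{2p}$ and $|f|\le W$ for a weight $W$, then*
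$$
|f(x)-f(z)|\lesssim p\rho(x,z)W(x)\quad\text{for }\rho(x,z)\le\tau,\qquad\quad |\nabla f|\lesssim\frac{W}{\tau\sigma}. \tag{2.2}
$$

*Proof.* Let $g\ge0$ be a smooth even bump supported in $[-1,1]$, and put
$$
m=\Big\lfloor\frac{\eta p}{2d+2}\Big\rfloor,\qquad A(\vartheta)=\frac{\sum_jg(j/m)e^{ij\vartheta}}{\sum_jg(j/m)}.
$$
By Poisson summation, $A$ decays rapidly on the scale $\tau$ away from $2\pi\mathbb Z$. Write $\lambda_i(x)=\sin^2(\vartheta_i/2)$ and $\lambda_i(z)=\sin^2(\vartheta_i'/2)$, with angles in $[0,\pi]$, and define
$$
\varphi(x,z)=\prod_{i\in F}\Big[1-\big(1-A(\vartheta_i-\vartheta_i')\big)\big(1-A(\vartheta_i+\vartheta_i')\big)\Big].
$$
Each factor is even in both angles, so it is a polynomial of degree at most $2m$ in each of $\lambda_i(x)$ and $\lambda_i(z)$. It equals one when the angles coincide. The decay follows because $\operatorname{dist}(\vartheta_i+\vartheta_i',2\pi\mathbb Z)\ge|\vartheta_i-\vartheta_i'|$.

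For a constant $W$ and degrees up to $3p$, the first bound in (2.2) is Bernstein's inequality on the sphere. The second follows from the univariate Bernstein and Markov inequalities on the chords through $x$ parallel to the edges at the vertex $j$, where $\lambda_j(x)$ is largest. These chords have length $\gtrsim1$.

For a general $W$, apply these bounds to $\varphi(x,\cdot)$ and to $f\varphi(x,\cdot)$. The latter has maximum norm $\lesssim W(x)$, and (2.2) follows. $\square$

### 2.2 Layers

Let $0<\delta\le\frac14$, and let $L,M\ge2$ be integers. These parameters are fixed below, independently of $p$. Define
$$
\mathcal L=L\tau\mathbb Z\cap[0,\delta],\qquad \Gamma=\tfrac{\tau}{M}\mathbb Z_{\ge0}\setminus\big(L\tau\mathbb Z\cap(\delta,\infty)\big).
$$
The sets $\{\xi_i=t\}$ with $t\in\mathcal L$ are called **layers**. They include the facets.

Let $\theta$ be a smooth even function with values in $[0,1]$, equal to one on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. Let $\kappa(r)=\kappa_0(r)\sin(\pi r)/(\pi r)$, where $\kappa_0$ is real and even, $\kappa_0(0)=1$, and $\widehat{\kappa_0}\in C_c^\infty(-\pi,\pi)$. Then $\kappa(j)=\delta_{j0}$ for integers $j$, and $\sum_j\kappa(r-j)=1$. For $t\in\mathcal L$, put
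$$
\chi_t(r)=\theta(r)\sum_{t'\in\{t,-t\}}\kappa\Big(\frac{r-t'}{L\tau}\Big),
$$
with a single term when $t=0$. Then $\chi_t(t')=\delta_{tt'}$ on $\mathcal L$, and $\sum_t\chi_t-1$ is negligible on $[-\delta/2,\delta/2]$. Since $\chi_t$ is even, for $r\ge0$ and every $s$ we have
$$
|\chi_t(r)|+\tau(\tau+r)\Big|\frac{d\chi_t}{d(r^2)}\Big|\le C_s\big(1+|r-t|/\tau\big)^{-s}. \tag{2.3}
$$
For $t\in\mathcal L^J$, write $\chi_t(\xi_J)=\prod_{i\in J}\chi_{t_i}(\xi_i)$. We need two more objects on $T_F$.

- The **transfinite interpolant** $\Pi$. The operators $\Pi_ig=\sum_{t\in\mathcal L}\chi_t(\xi_i)\,g\circ\iota_t\circ\pi_{\{i\}}$ commute. Defining $1-\Pi=\prod_{i\in F}(1-\Pi_i)$ gives
$$
\Pi g=\sum_{\emptyset\ne J\subsetneq F}(-1)^{|J|+1}\sum_{t\in\mathcal L^J}\chi_t(\xi_J)\;g\circ\iota_t\circ\pi_J .
$$
The term $J=F$ is absent because some coordinate exceeds $\frac12$. By (2.3), $\Pi$ is local. The function $(1-\Pi)g$ vanishes on all layers, and it equals $g$ whenever $g$ vanishes there.

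- The **layer bubble**
$$
\omega=\prod_{i\in F}\Big(\theta(\xi_i)\sin^2\frac{\pi\xi_i}{L\tau}+1-\theta(\xi_i)\Big),
$$
which also vanishes on all layers.

As maps between spheres, $\iota_t$ for $t\in[0,\delta]^J$, and $\pi_J$ on the support of $\chi_t$, have derivatives of norm $1+O(\delta)$. By Lemma 1, we can fix $\delta$ small and $L$ large so that, for bands up to $2$,
$$
\text{each of}\quad g\mapsto g\circ\iota_t,\quad g\mapsto\chi_t(\xi_J)\,g\circ\pi_J,\quad g\mapsto\omega g\quad\text{raises the band by at most }\eta. \tag{2.4}
$$
In particular, $\Pi$ raises it by at most $2\eta$.

Let $G_F$ be the set of points whose coordinates $\xi_i$ all lie in $\Gamma$, except possibly one coordinate larger than $\frac12$. That coordinate is determined by the others, so each $\rho$-ball of radius $\tau$ contains $O(M^d)$ points of $G_F$. Rounding down all coordinates but a largest one shows that every point lies within $\rho$-distance $C_d\tau/M$ of $G_F$.

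By Bernstein's inequality, we can fix $M$ so that this rounding changes any $f\in\mathbb P_{2p}$ by at most $\frac12\|f\|_\infty$. We require the same when a single coordinate $\xi_i\le\delta$ is rounded down to $\Gamma$. At the points of $G_F$ outside the layers,
$$
\omega\gtrsim1. \tag{2.5}
$$

### 2.3 Nodes and interpolation operator

Set
$$
b_k=1+5\eta(d-k),\qquad c_k=1+5\eta d+(k+1)\eta,
$$
so that $b_k\ge1$ and $c_k<1+\varepsilon$ for $0\le k\le d$.

**Proposition 1.** *Each face $T_F$ of dimension $k$ carries a set $X_F\subset G_F$ and a linear operator $I_F$, from data on $X_F$ to smooth even functions, with the following properties.*

*(i) $I_Fv=v$ on $X_F$. If $k\ge1$, $i\in F$ and $t\in\mathcal L$, then $\iota_t(X_{F\setminus i})\subset X_F$ and $(I_Fv)\circ\iota_t=I_{F\setminus i}(v\circ\iota_t)$.*

*(ii) $I_F$ is local.*

*(iii) If $|v|\le1$, then $I_Fv$ has band $c_k$.*

*(iv) If $g$ is even and has band $b_k$, then $I_Fg-g$ is negligible.*

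*The sets and operators of faces of equal dimension correspond under the affine map that preserves the order of the vertices.*

*Proof.* We use induction on $k$. A vertex is its own node, and its operator is the identity. For $k\ge1$, we make the construction on one face and transport it to the others.

*Step 1: candidate nodes.* For a constant $R_k$, let $\mathcal C\subset G_F$ consist of

- the points of $G_F$ with $\min_i\xi_i\ge\delta/2$;
- the **column points** $\iota_tz$, where $i\in F$, $z\in X_{F\setminus i}$, $t\in\Gamma\cap[0,\delta]$ and $t\le\min_{j\ne i}\xi_j(z)+R_k\tau$.

Put $n_k=\lfloor(b_k+4\eta)p\rfloor$. We claim that, for a suitable $R_k$,
$$
\|f\|_\infty\lesssim\max_{\mathcal C}|f|\qquad\text{for all }f\in\mathbb P_{n_k}(T_F). \tag{2.6}
$$
Let $|f(x)|=\|f\|_\infty=1$ and $\mu=\max_{\mathcal C}|f|$. If $\min_i\xi_i(x)\ge3\delta/4$, rounding to $G_F$ gives $\mu\ge\frac12$.

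Otherwise, round a smallest coordinate $\xi_i(x)$ down to $t\in\Gamma$. Put $g=f\circ\iota_t$ and $x'=\pi_{\{i\}}x$, so that $|g(x')|\ge\frac12$. By (2.4), $g$ has band $b_k+5\eta=b_{k-1}$.

If $z\in X_{F\setminus i}$ and $|\xi(z)-\xi(x')|\le R_k\tau$, then $\iota_tz\in\mathcal C$ and $|g(z)|\le\mu$. At the other nodes, $|g(z)|\le1\lesssim\langle z,x'\rangle/R_k$. Properties (ii) and (iv) of the facet, with the weight $\langle\cdot,x'\rangle$, give
$$
\tfrac12\le C(\mu+R_k^{-1})+o(1).
$$
Here $C$ is independent of $R_k$. Taking $R_k$ large proves (2.6).

*Step 2: selection of nodes.* Choose $Y\subset\mathcal C$ with $\#Y=\dim\mathbb P_{n_k}(T_F)$ so as to maximize the modulus of the Vandermonde determinant. By (2.6), the maximum is nonzero. The Lagrange polynomials satisfy $|l_y|\le1$ on $\mathcal C$, and hence $|l_y|\lesssim1$ on $T_F$.

Let $Z$ be the set of points of $Y$ outside the layers, and define
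$$
X_F=Z\cup\bigcup_{i\in F}\bigcup_{t\in\mathcal L}\iota_t(X_{F\setminus i}),\qquad \mathcal Fr(x)=\sum_{z\in Z}r(z)\,l_z(x)\,\varphi(x,z).
$$
The operator $\mathcal F$ interpolates on $Z$, and its outputs have band $b_k+5\eta$. It is local by Lemma 2 and the bounded density of $G_F$.

If $\deg f\le n_k-\eta p$, Lagrange interpolation of $f\varphi(x,\cdot)$ gives
$$
f(x)=\sum_{y\in Y}f(y)\,l_y(x)\,\varphi(x,y).
$$
Therefore
$$
\mathcal Fg-g\text{ is negligible if }g\text{ has band }b_k+2\eta\text{ and vanishes on the layers.} \tag{2.7}
$$

*Step 3: the operator.* For data $v$ on $X_F$ and $r$ on $Z$, put
$$
\mathcal Sv=\sum_{\emptyset\ne J\subsetneq F}(-1)^{|J|+1}\sum_{t\in\mathcal L^J}\chi_t(\xi_J)\;\big(I_{F\setminus J}(v\circ\iota_t)\big)\circ\pi_J,
$$
$$
\mathcal Br=(1-\Pi)\mathcal Fr+\omega\,\mathcal F\Big(\frac{r-(1-\Pi)\mathcal Fr}{\omega}\Big),
$$
$$
I_Fv=\mathcal Sv+\mathcal B(v-\mathcal Sv). \tag{2.8}
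$$
The quotient is evaluated only on $Z$, where (2.5) holds. The function $\mathcal Br$ equals $r$ on $Z$ and vanishes on all layers.

Restrict $\mathcal Sv$ to a layer $\xi_i=t$. By (i) on the lower-dimensional faces, the term indexed by $J\not\ni i$ cancels the term indexed by $J\cup\{i\}$. The exception is $J=F\setminus i$, whose term vanishes because one of its coordinates exceeds $\frac12$. Only $J=\{i\}$ remains, and it gives $I_{F\setminus i}(v\circ\iota_t)$. This proves (i).

All operators in (2.8) are local, which proves (ii). By (2.4), the two terms in (2.8) have bands $c_{k-1}+\eta$ and $b_k+7\eta$. Both are at most $c_k$, which proves (iii).

Finally, let $g$ have band $b_k$. The functions $g\circ\iota_t$ have band at most $b_{k-1}$, so $\mathcal Sg-\Pi g$ is negligible. The function $g'=(1-\Pi)g$ satisfies the hypotheses of (2.7), and $(1-\Pi)g'=g'$. Hence $\mathcal Bg'-g'$ is negligible. Since $\mathcal B$ has polynomially bounded norm into every $C^r$, property (iv) follows. $\square$

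## 3. Stability analysis

We first bound the gradient of $I_Fv$ in terms of differences of the data. We then turn $I_F$ into an exact polynomial interpolation operator and pass from weighted bounds to $L^q$ norms.

**Lemma 3.** *Let $W$ be a weight and suppose that $|v|\le\tau W$ on $X_F$. Suppose also that*
$$
|v(a)-v(a')|\le\tau\big(\tau+\xi_i(a)\big)W(a) \tag{3.1}
$$
*whenever $a,a'\in X_F$ differ only in the coordinate $\xi_i$, by at most $L\tau$, with both values in $[0,\delta]$. Then $|\nabla I_Fv|\lesssim W$.*

*Proof.* We use induction on the dimension, the case of a vertex being trivial. Let $s$ be the order of $W$.

*The term $\mathcal Sv$.* Fix $J$ and a point $x$ with $\xi_i(x)\le2\delta$ for $i\in J$. Write $\xi_J=\xi_J(x)$ and
$$
g_t=I_{F\setminus J}(v\circ\iota_t),\qquad m_t=1+|\xi_J-t|/\tau,\qquad W'=W\circ\iota_{\xi_J}.
$$
The data $v\circ\iota_t$ satisfy the hypotheses with the weight $W\circ\iota_t\lesssim m_t^sW'$. Locality and the induction hypothesis give
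$$
|g_t|\lesssim\tau m_t^sW',\qquad|\nabla g_t|\lesssim m_t^sW'. \tag{3.2}
$$

We differentiate $\sum_t\chi_t(\xi_J)\,g_t\circ\pi_J$ in the coordinates (2.1). By (2.3) and (3.2), its derivatives along $T_{F\setminus J}$ are $\lesssim W(x)$. So is its derivative with respect to $\xi_i^2$ when $i\in J$ and $\xi_i\ge\delta/2$.

Suppose that $\xi_i<\delta/2$. Let $t^0$ be obtained from $t$ by replacing $t_i$ with the element of $\mathcal L$ nearest to $\xi_i$. Summing (3.1) over consecutive layers and using locality, we obtain
$$
|g_t-g_{t^0}|\lesssim\tau(\tau+\xi_i)\,m_t^{s+2}\,W'. \tag{3.3}
$$
The function $g_{t^0}$ does not depend on $t_i$, and the derivative of $\sum_{t_i}\chi_{t_i}$ is negligible at $\xi_i$. We may therefore replace $g_t$ by $g_t-g_{t^0}$ in the derivative with respect to $\xi_i^2$. Estimates (2.3) and (3.3) bound the result by $CW(x)$. Thus
$$
|\mathcal Sv|\lesssim\tau W,\qquad|\nabla\mathcal Sv|\lesssim W. \tag{3.4}
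$$

*The term $\mathcal Br$.* We claim that $r=v-\mathcal Sv$ satisfies
$$
|r|\lesssim\tau\sigma W\quad\text{on }Z. \tag{3.5}
$$
If $\min_i\xi_i(z)\ge\delta/2$, this follows from (3.4) and $|v|\le\tau W$.

Otherwise, $z=\iota_tz_0$ is a column point, and $\tau+t\lesssim\sigma(z)$. Choose $t'\in\mathcal L$ with $|t-t'|\le L\tau$. Then $z'=\iota_{t'}z_0$ is a node on a layer, so $r(z')=0$. By (2.1),
$$
|z-z'|\lesssim|t^2-t'^2|\lesssim\tau\sigma(z).
$$
Now (3.1) and (3.4) prove (3.5).

Since $\sigma W$ is a weight, locality gives $|\mathcal Br|\lesssim\tau\sigma W$. The band of $\mathcal Br$ is less than $2$, so (2.2) yields $|\nabla\mathcal Br|\lesssim W$. $\square$

**Lemma 4.** *Let $n=\lfloor(1+\varepsilon)p\rfloor$. There are linear operators $\mathcal I_F:\mathbb R^{X_F}\to\mathbb P_n(T_F)$ that interpolate on $X_F$, reproduce $\mathbb P_p$, and commute with restriction to faces and with the order-preserving identifications of faces. Moreover, $(\mathcal I_F-I_F)v$ is negligible for $|v|\le1$.*

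*Proof.* We use a standard hierarchical projection $Q_m$ from continuous functions onto $\mathbb P_m$. Visit the faces $T_G$ in order of increasing dimension. On each, subtract the contributions already constructed, and project the remainder in $L^2(T_G)$ onto the polynomials of degree at most $m$ that vanish on $\partial T_G$. At a vertex, take the value.

Extend the result as a homogeneous polynomial of degree $m$ in the variables $\lambda_i$, $i\in G$. This extension does not increase the maximum norm, and it vanishes on the faces that do not contain $T_G$. Let $Q_m$ be the sum of these contributions. It is a projection that commutes with restriction to faces. By Nikolskii's inequality, its norm on $C(T_F)$ is polynomial in $m$.

We now omit the subscript $F$. By Proposition 1(iii), $Q_nI-I$ is negligible. Hence $E_1v=(Q_nIv)|_X-v$ has norm $O(p^{-N})$ for every $N$, and
$$
I'=Q_nI(1+E_1)^{-1}
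$$
interpolates exactly.

By Proposition 1(iv), the operator $E_2=(1-I')Q_p$ on $\mathbb P_n$ is also negligible. Its range vanishes on $X$, so
$$
\mathcal I=(1-E_2)^{-1}I'
$$
still interpolates. For $f\in\mathbb P_p$ we have $I'f=(1-E_2)f$, and therefore $\mathcal If=f$. All these operators, and thus the inverses, commute with restrictions and with the identifications of faces. $\square$

We next work on $T$ itself. Lebesgue measure on $T$ corresponds to a multiple of $\prod_iy_i\,dS(y)$. The $\rho$-ball $B(x,c\tau)$ therefore has volume $\simeq w(x)$ for each fixed $c>0$. Also, $w$ is a weight of order $d+1$. It follows that
$$
\int_T\langle x,z\rangle^{-s'}dz\lesssim w(x)\qquad\text{for }s'\ge2d+2. \tag{3.6}
$$
Fix $s=5d+5$. The next lemma is a Peetre-type maximal inequality, of the kind proved on spheres in [14]. We include its short proof.

**Lemma 5.** *For $f\in\mathbb P_{2p}$, the function $f^*(x)=\max_z|f(z)|\langle x,z\rangle^{-s}$ satisfies $\|f^*\|_{L^q}\lesssim\|f\|_{L^q}$ for $1\le q\le\infty$.*

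*Proof.* If $f\ne0$, then $f^*$ is a weight that majorizes $|f|$. By (2.2), for $0<c\le1$,
$$
|f(z)|\le\frac1{|B(z,c\tau)|}\int_{B(z,c\tau)}|f|+Cc\,f^*(z).
$$
Multiply by $\langle x,z\rangle^{-s}$ and maximize over $z$. Since $f^*(z)\langle x,z\rangle^{-s}\le f^*(x)$, the last term can be absorbed for a small fixed $c$. This gives
$$
f^*(x)\lesssim\frac1{w(x)}\int_T\langle x,z\rangle^{d+1-s}|f(z)|\,dz.
$$
Schur's test and (3.6) finish the proof. $\square$

We can now prove the main result.

**Theorem 1.** *Let $d\ge1$ and $0<\varepsilon\le1$. There are constants $C$ and $R$, depending only on $d$ and $\varepsilon$, such that for every $p\ge1$ there are a finite set $X\subset T$ and a space $U$ with the following properties.*

1. *$\mathbb P_p\subset U\subset\mathbb P_{\lfloor(1+\varepsilon)p\rfloor}$, and $X$ is unisolvent for $U$.*
2. *The trace of $u\in U$ on a face is determined by its values at the nodes of that face. The nodes and trace spaces of faces of equal dimension correspond under the order-preserving affine map.*
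3. *Each node has at most $C$ neighbours for the relation $\sim$.*
4. *The equivalences (1.2) and (1.3) hold, with constants $C^{-1}$ and $C$, for all $u\in U$ and $1\le q\le\infty$.*

*Proof.* For $p$ below any fixed threshold, use the usual Lagrange element and enlarge $R$ so that all nodes are neighbours. For larger $p$, let $X$ and $\mathcal I$ be the nodes and the operator of Lemma 4 on $T$, and let $U$ be the range of $\mathcal I$.

Properties 1 and 2 follow from Lemma 4. Note that $X\cap T_F=X_F$, because arbitrary data are interpolated while the trace depends only on the data on $X_F$. Property 3 follows from the bounded density of the grid.

*Bounds for the discrete norms.* The balls $B(a,\tau)$, $a\in X$, have bounded overlap. For $f\in\mathbb P_{2p}$, Lemma 5 therefore gives
$$
\Big(\sum_{a\in X}w(a)\max_{B(a,R\tau)}|f|^q\Big)^{1/q}\lesssim\|f^*\|_{L^q}\lesssim\|f\|_{L^q}.
$$
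Taking $f=u$ bounds the right-hand side of (1.2). If $a\sim b$, the segment from $a$ to $b$ lies in the closed ball $B(a,R\tau)$, because each $\lambda_i$ is monotone on it. Taking for $f$ the components of $\nabla u$ bounds the right-hand side of (1.3).

*Bounds for the continuous norms.* For nonnegative data $D$ on $X$, put
$$
W_D(x)=\max_{a\in X}D(a)\langle x,a\rangle^{-s}.
$$
Unless $D=0$, this is a weight that majorizes $D$. By (3.6),
$$
\|W_D\|_{L^q}\lesssim\Big(\sum_aw(a)D(a)^q\Big)^{1/q}. \tag{3.7}
$$
Let $u=\mathcal Iv$. Since $\mathcal I$ is local, (3.7) with $D=|v|$ completes the proof of (1.2).

For (1.3), apply locality to $\mathcal I1=1$ with the weight $\langle\cdot,x\rangle$. This shows that every $x\in T$ lies within $\rho$-distance $R_0\tau$ of a node, for a constant $R_0$. Choose $R\ge2R_0+1$ so large that the pairs in (3.1) are neighbours, and put
$$
D(a)=\max_{b\sim a}\frac{|v(a)-v(b)|}{|a-b|}.
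$$

Fix $x\in T$ and a node $a_0$ within $R_0\tau$ of it. Following a great-circle arc, we can join $a_0$ to any node $a$ by $O(\langle a,x\rangle)$ edges. Each edge has Euclidean length $\lesssim\tau$. Hence
$$
|v(a)-v(a_0)|\lesssim\tau\,W_D(x)\langle a,x\rangle^{s+1}.
$$
By (2.1), the pairs in (3.1) are at Euclidean distance $\lesssim\tau(\tau+\xi_i(a))$. Thus $v-v(a_0)$ satisfies the hypotheses of Lemma 3 with the weight $CW_D(x)\langle\cdot,x\rangle^{s+1}$.

Since $\mathcal I$ reproduces constants and $\mathcal I-I$ is negligible, we obtain $|\nabla u(x)|\lesssim W_D(x)$. Estimate (3.7) now completes the proof of (1.3). $\square$

**Remark 1.** Apply Theorem 1 with $q=\infty$ to $\mathcal I(g-f)$, where $f\in\mathbb P_p$. For continuous and Lipschitz $g$, respectively, this gives
$$
\|g-\mathcal Ig\|_\infty\lesssim\inf_{f\in\mathbb P_p}\|g-f\|_\infty,\qquad\|\nabla(g-\mathcal Ig)\|_\infty\lesssim\inf_{f\in\mathbb P_p}\|\nabla(g-f)\|_\infty. \tag{3.8}
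$$

**Remark 2.** We expect the constants to be unbounded as $\varepsilon\to0$ when $d\ge2$. On balls, uniformly stable polynomial sampling requires a positive proportion of extra nodes [15], because the ball has no Riesz basis of exponentials [16,17]. We do not prove the corresponding lower bound for simplices.

## 4. Low-order preconditioner

Let $\mathcal T_h$ be a conforming, shape-regular simplicial mesh of $\Omega$, not necessarily quasi-uniform, with maximal diameter $h$. Number its vertices, and map $T$ onto each element $K$ by the affine map that preserves their order. By Theorem 1, the mapped elements assemble into a nodal space $V\subset C(\overline\Omega)$. It contains the usual Lagrange space of degree $p$.

Let $X_K$ be the nodes of $K$, and let $w_K(a)$ be $|K|$ times the value of $w$ at the preimage of $a$. Suppose that $\alpha$ and $\gamma$ take constant values $\alpha_K>0$ and $\gamma_K\ge0$ on each element. Let $\mathbf A$ be the Galerkin matrix of (1.1) in the nodal basis, and define the symmetric matrix $\mathbf A_0$ by
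$$
v^\top\mathbf A_0v=\sum_{K\in\mathcal T_h}\sum_{a\in X_K}w_K(a)\Big(\gamma_Kv(a)^2+\alpha_K\sum_{\substack{b\in X_K\\ b\sim a}}\frac{(v(a)-v(b))^2}{|a-b|^2}\Big).
$$

**Proposition 2.** *There is a constant $C$, depending only on $d$, $\varepsilon$ and the shape regularity, such that*
$$
C^{-1}v^\top\mathbf A_0v\le v^\top\mathbf Av\le C\,v^\top\mathbf A_0v\qquad\text{for all }v.
$$
*The matrix $\mathbf A_0$ is diagonally dominant, has nonpositive off-diagonal entries, and has at most $C$ nonzero entries in each row. The same holds after eliminating the nodes on Dirichlet facets.*

*Proof.* Scale (1.2) and (1.3), with $q=2$, to each element. Square them, multiply by $\gamma_K$ and $\alpha_K$, and sum. The signs and the diagonal dominance follow from the definition of $\mathbf A_0$. Sparsity follows from Theorem 1 and the bounded number of elements meeting at a point. A function in $V$ vanishes on a facet exactly when its nodal values there vanish, which gives the last assertion. $\square$

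The number of conjugate gradient iterations with preconditioner $\mathbf A_0$, for a fixed relative accuracy, is therefore bounded independently of $h$, $p$ and the coefficient jumps. The nearly linear time solvers for symmetric diagonally dominant systems [18] apply directly to $\mathbf A_0$.

## 5. Extension to semilinear parabolic problems

Consider $u_t-\Delta u+\mathcal N(u)=0$ on $\Omega\times(0,t_*)$, with homogeneous Neumann conditions and a globally Lipschitz function $\mathcal N$. Let $\mathcal I$ now denote nodal interpolation in $V$. The method of interpolated coefficients [19] seeks $u_h(t)\in V$, with $u_h(0)=\mathcal Iu(0)$, such that
$$
(\partial_tu_h,v)+(\nabla u_h,\nabla v)+(\mathcal I\mathcal N(u_h),v)=0\qquad\text{for all }v\in V. \tag{5.1}
$$

We use the argument of Gómez [20, Lemma 5], which passes to nodal values by a norm equivalence, applies the Lipschitz bound there, and passes back. With (1.2), it gives
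$$
\|\mathcal I\mathcal N(g)-\mathcal I\mathcal N(\tilde g)\|\le C\operatorname{Lip}(\mathcal N)\,\|\mathcal I(g-\tilde g)\| \tag{5.2}
$$
for continuous $g$ and $\tilde g$. Here $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $C$ is independent of $h$ and $p$.

**Theorem 2.** *Let $1\le r\le p$ be an integer. Suppose that $u\in C([0,t_*];C^{r+1}(\overline\Omega))$ and $u_t,\mathcal N(u)\in C([0,t_*];C^r(\overline\Omega))$. Then*
$$
\max_{0\le t\le t_*}\|u-u_h\|+\Big(\int_0^{t_*}\|\nabla(u-u_h)\|^2dt\Big)^{1/2}\le C\,(h/p)^r,
$$
*where $C$ may depend on $r$, $t_*$, $\mathcal N$ and the stated norms, but not on $h$ or $p$.*

*Proof.* Put $e(g)=g-\mathcal Ig$ and $e_h=u_h-\mathcal Iu$. By (3.8), scaling and Jackson's theorem, the $L^2$ norms of $e(u)$, $\nabla e(u)$, $e(u_t)$ and $e(\mathcal N(u))$ are at most $C(h/p)^r$. Comparing (5.1) with the weak form of the equation gives
$$
(\partial_te_h,v)+(\nabla e_h,\nabla v)=\big(e(u_t)+e(\mathcal N(u)),v\big)+(\nabla e(u),\nabla v)+\big(\mathcal I\mathcal N(u)-\mathcal I\mathcal N(u_h),v\big).
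$$
Take $v=e_h$. Estimate (5.2) and Young's inequality yield
$$
\frac d{dt}\|e_h\|^2+\|\nabla e_h\|^2\le C\|e_h\|^2+C(h/p)^{2r}.
$$
Since $e_h(0)=0$, Grönwall's lemma and the triangle inequality prove the result. $\square$

## 6. Conclusions

We have constructed conforming nodal polynomial elements on simplices of every dimension whose $L^q$ norms and $W^{1,q}$ seminorms are equivalent to local expressions in the nodal values, uniformly in the degree. The degree and the number of unknowns exceed those of $\mathbb P_p$ by factors arbitrarily close to one. This gives a sparse low-order preconditioner on the same nodes, quasi-optimal interpolation, and degree-uniform estimates for interpolated nonlinear terms.

The result is an existence theorem. The nodes are selected by maximizing determinants over finite sets, the dependence of the constants on $\varepsilon$ has not been tracked, and no numerical performance is claimed. The low-order operator is of finite difference type, and we have not identified it with linear elements on a submesh. Finally, the diagonal form in (1.2) is a spectral equivalent of the mass matrix. We leave open whether the same nodes can also carry a positive quadrature rule of high order.
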